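\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{Th}{Theorem}[section]
\newtheorem*{mTh}{Main Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Remark}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\gem}{\geqslant}
\newcommand{\lem}{\leqslant}
\newcommand{\MC}{\mathbb{C}}
\newcommand{\MP}{\mathbb{P}}
\newcommand{\MQ}{\mathbb{Q}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}

\title[Rigidity of orbifold del Pezzo fibrations]{A short proof of birational rigidity for orbifold del Pezzo fibrations of degree 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
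A del Pezzo fibration of degree $2$ over the projective line usually has singular points of type $\frac12(1,1,1)$. Abban and Krylov proved that such a fibration is birationally rigid if it is quasi-smooth, satisfies the $K^2$-total condition, and has general fibres through its singular points. We give a short self-contained proof. The staircase of blow ups, which takes up most of their argument, is replaced by one intersection number on one blow up. The same computation shows that the generality assumption is unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

The minimal model program turns every uniruled complex threefold into a \emph{Mori fibre space}. This is a $\MQ$-factorial terminal projective variety $X$ with a contraction $X\to S$ of relative Picard rank one, such that $\dim S<\dim X$ and $-K_X$ is relatively ample. The outcome need not be unique, and one wants to know when it is. We consider \emph{del Pezzo fibrations}, the three-dimensional Mori fibre spaces over a curve, and we take the curve to be $\MP^1$. The \emph{degree} of the fibration is $K_F^2$ for a general fibre $F$.

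\begin{Def}[\cite{Corti}]
A birational map between Mori fibre spaces is \emph{square} if it covers a birational map of the bases and identifies the generic fibres. A Mori fibre space $X\to S$ is \emph{birationally rigid} if every birational map from $X$ to a Mori fibre space becomes square after composition with a suitable birational self-map of $X$.
\end{Def}

A del Pezzo fibration $X\to\MP^1$ satisfies the \emph{$K^2$-condition} if $K_X^2$ does not lie in the interior of $\NE(X)$. Pukhlikov \cite{Pukh} showed that this implies rigidity when $X$ is smooth of degree $1$ or $2$, or smooth and general of degree $3$. In degree $3$ he used a tower of blow ups over a line, called the \emph{staircase}. Corti \cite[\S5]{Corti} recast the part of the argument that needs no staircase in terms of a local inequality.

In degree $2$ most families have no smooth member, because points of type $\frac12(1,1,1)$ cannot be avoided. Krylov \cite{Kr} used a staircase to treat the case where the fibres through these points are cones. Okada stated a rigidity criterion for fibrations with quotient singularities in the preprint \cite{Ok15}; for singular fibrations of degree $1$ see \cite{Ok18,KOPP}. Abban and Krylov \cite{AK} proved the following theorem under a generality condition, recalled below. Our purpose is to give a simpler proof, and this proof does not need that condition.

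\begin{mTh}
Let $\pi\colon X\to\MP^1$ be a del Pezzo fibration of degree $2$ whose total space is a quasi-smooth hypersurface in a $\MP(1,1,1,2)$-bundle over $\MP^1$. If $X$ satisfies the $K^2$-total condition, then it is birationally rigid.
\end{mTh}

\subsection*{Conditions in the Main Theorem}
Let $u,v$ be coordinates on the base, and let $x,y,z,w$ be fibre coordinates of weights $1,1,1,2$. The equation of $X$ is
\begin{equation}\label{eqX}
fw^2+qw+r=0,
\end{equation}
where $f,q,r$ are forms of degrees $0,2,4$ in $x,y,z$ with coefficients in $\MC[u,v]$. Let $\Sigma\subset\MP^1$ be the zero set of $f$, and let $F_t$ be the fibre over $t\in\MP^1$.

\smallskip
\noindent\emph{Quasi-smoothness} says that \eqref{eqX} defines a smooth hypersurface in $\MC^6$ outside $\{u=v=0\}\cup\{x=y=z=w=0\}$. It implies that $f\ne0$, that the zeros of $f$ are simple, and that $X$ is smooth away from the points $Q_t=(0:0:0:1)\in F_t$, $t\in\Sigma$.

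\smallskip
\noindent\emph{The $K^2$-total condition.}
For $I\subset\Sigma$ put $J=\Sigma\setminus I$ and factor $f=f_If_J$ accordingly. As in \cite[\S4.2]{AK}, let $X_I$ be the complete intersection
\begin{equation}\label{eqXI}
f_I\,s=f_J\,w'+q,\qquad sw'+r=0
\end{equation}
in the $\MP(1,1,1,2,2)$-bundle with fibre coordinates $x,y,z,w',s$. The formulas $w'=f_Iw$ and $s=(fw+q)/f_I$ identify its generic fibre with that of $X$. This is the model which \cite{AK} reaches by the Sarkisov links at the points $Q_t$, $t\in I$. The $K^2$-total condition asks that every $X_I$ satisfy the $K^2$-condition. We use it exactly as \cite{AK} does, and we do not know whether the $K^2$-condition for $X$ alone is enough.

\smallskip
\noindent\emph{Generality.}
It is assumed in \cite{AK} that for each $t\in\Sigma$ the plane curves $q=0$ and $r=0$ meet in eight distinct points, and that the blow up of $F_t$ at $Q_t$ is smooth. The authors expected that this could be dropped.

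\subsection*{Method of the proof}
The outline is that of Pukhlikov and Corti, with the choice of a model $X_I$ introduced in \cite{AK}. A birational map gives a mobile system $\CM\sim_\MQ n(-K_X+lF)$. Let $4n^2\gamma_t$ be the anticanonical degree of the part of its self-intersection lying in $F_t$. The main task is to show that $(X,\frac1n\CM-\gamma_tF_t)$ is canonical along $F_t$. At most points this follows from Corti's inequality, because the multiplicity of a vertical cycle is bounded by its degree. That bound fails on the \emph{half-lines}, which are curves of degree $\frac12$ through $Q_t$. To handle them, \cite[\S\S6--8]{AK} builds a staircase, determines its exceptional surfaces, follows the class of every part of the cycle up the tower, and examines three configurations at the top.

We push the cycle forward by the projection $\rho$ that forgets $w$, and measure multiplicities there. This projection contracts the half-lines. Blowing up a half-line becomes blowing up a point, and the only new datum is the degree of a plane curve. One intersection number bounds this degree by $4n^2$ times the discrepancy of the new divisor, which is the bound that Corti's inequality requires (Proposition~\ref{PropHalf}). Under the generality condition of \cite{AK} no half-line is left after this blow up, and we are done. Otherwise the hypotheses have reproduced themselves, and induction applies.

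The idea of blowing up a half-line before using Corti's inequality comes from \cite{Kr,AK}, and the square in \eqref{eqKey} already occurs in the first case of \cite[\S8]{AK}. Proposition~\ref{PropHalf} is also related to the inequalities for Cartier linear systems at $cA_1$ points in \cite[\S3]{KOPP}. We use none of these results. We also prove the forms of the Corti and Noether--Fano inequalities that we need.

\subsection*{Convention}
The ground field is $\MC$, and $1$-cycles have rational coefficients. The multiplicity of a $1$-cycle along an irreducible curve is the coefficient of that curve. In formulas, a linear system stands for its general member.

\section{Preliminary results: discrepancies and multiplicities}

All valuations are divisorial. We write $a(\nu,V,\Delta)$ for the discrepancy of a valuation $\nu$ with respect to a pair $(V,\Delta)$, where $\Delta$ need not be effective. For a prime divisor on $V$ this is minus its coefficient in $\Delta$. The pair is \emph{canonical at $\nu$} if $a(\nu,V,\Delta)\gem0$. Discrepancies do not change under log pullback.

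The \emph{self-intersection} of a mobile linear system $\CM$ on a threefold is the effective cycle $Z=D_1\cdot D_2$, where $D_1,D_2\in\CM$ are general. To study a valuation $\nu$ we perform finitely many blow ups, which do not depend on $D_1$ and $D_2$. ``General'' means that $D_1$ and $D_2$ have no common component and that, on these blow ups, their proper transforms belong to the proper transform of $\CM$. One pair $D_1,D_2$ therefore serves for any finite set of valuations.

In this section $V$ is a smooth threefold, $\CM$ is a mobile system on $V$, $n>0$, and $\nu$ is a valuation whose centre $B$ on $V$ is a point or a curve. After shrinking $V$ we may assume that $B$ is smooth. Let $V^+\to V$ be the blow up of $B$, with exceptional divisor $G$. Let $B^+\subset G$ be the centre of $\nu$ on $V^+$; it dominates $B$. For other objects a superscript $+$ denotes the proper transform. Put $\mu=\mult_B\CM$. The integers $a(\nu,V,0)>a(\nu,V^+,0)$ are non-negative, so we can argue by induction on $a(\nu,V,0)$.

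\begin{Lemma}\label{LemMult}
If $\mu\lem n$, then $(V,\frac1n\CM)$ is canonical at $\nu$.
\end{Lemma}

\begin{proof}
The discrepancy of $G$ is $2-\dim B-\mu/n\gem0$. If $B^+\neq G$, then $\mult_{B^+}\CM^+\lem\mu$ and induction applies.
\end{proof}

The next lemma is a form of Corti's inequality \cite[Theorem~3.12]{Corti}. Its proof follows the pattern of his induction for surfaces \cite[Theorem~3.1]{Corti}.

\begin{Lemma}\label{LemCorti}
Let $S_1,\dots,S_k$ be effective integral divisors on $V$, and let $c_1,\dots,c_k\gem0$ be rational. Suppose that the self-intersection of $\CM$ is a sum of effective cycles $Z=Z_0+\dots+Z_k$ such that $\Supp Z_i\subset S_i$ for $i\gem1$ and
\[
\mult_BZ_0\lem4n^2(1-\dim B),\qquad \mult_BZ_i\lem4n^2c_i\quad(i\gem1).
\]
Then $(V,\frac1n\CM-\sum c_iS_i)$ is canonical at $\nu$.
\end{Lemma}

\begin{proof}
Put $c=\sum c_i\mult_BS_i$. Since $\mult_BZ_i=0$ when $B\not\subset S_i$, we have $\mult_BZ\lem4n^2(1-\dim B+c)$. The log pullback of the pair is
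\[
\Big(V^+,\ \frac1n\CM^+-\sum_{i=1}^kc_iS_i^+-c_{k+1}G\Big),\qquad c_{k+1}=2-\dim B-\frac\mu n+c.
\]
Write $D_1^+\cdot D_2^+=Z_0^++\dots+Z_k^++Z_{k+1}$. Here $Z_{k+1}$ is the part lying in $G$, and $Z_i^+$ is the proper transform of the components of $Z_i$ other than $B$. Let $d$ be the degree of $Z_{k+1}$ in $G\cong\MP^2$ if $B$ is a point, and its degree over $B$ if $B$ is a curve. Then $d=\mult_BZ-\mu^2$. For a point this follows by intersecting with $G$. For a curve it is the usual formula for intersection numbers under a blow up, applied on a general transversal surface. Hence
\[
0\lem d\lem4n^2(1-\dim B+c)-\mu^2=4n^2c_{k+1}-(2n-\mu)^2\lem4n^2c_{k+1}.
\]
So $c_{k+1}\gem0$, which proves the lemma if $B^+=G$.

Otherwise $\mult_{B^+}Z_{k+1}\lem d\lem4n^2c_{k+1}$. For $i\lem k$, the number $\mult_{B^+}Z_i^+$ is at most $\mult_BZ_i$ if $B^+$ is a point, and is zero if $B^+$ is a curve. Thus the hypotheses hold on $V^+$ with $S_{k+1}=G$, and induction applies.
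\end{proof}

\section{Rigidity of del Pezzo fibrations}

\subsection{The Noether--Fano method}
Let $\pi\colon X\to\MP^1$ be a del Pezzo fibration of degree $2$, with general fibre $F$ and generic fibre $X_\eta$. Let $\chi\colon X\dashrightarrow X'$ be a birational map to a Mori fibre space $\pi'\colon X'\to S'$. Fix a very ample system $\CM'=|-n'K_{X'}+A'|$, where $n'>0$ and $A'$ is the pullback of an ample divisor on $S'$ (so $A'=0$ if $S'$ is a point). Its proper transform on $X$ is a mobile system
\[
\CM\sim_\MQ n(-K_X+lF),\qquad l\in\MQ.
\]
Intersecting with a line in $F$ shows that $n$ is an integer, and $n>0$ because $\CM$ defines a birational map. Let $\psi\colon U\to X$ and $\psi'\colon U\to X'$ resolve $\chi$, with $U$ smooth and projective. The proper transform of $\CM$ on $U$ is $\CM_U=\psi'^*\CM'$.

\begin{Prop}[{cf.\ \cite[Theorem~2.4]{Corti}, \cite[Proposition~2.7]{Ok18}}]\label{PropNF}
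If $K_U+\frac1n\CM_U$ is $\MQ$-linearly equivalent to an effective $\MQ$-divisor, then $\chi$ is square.
\end{Prop}

\begin{proof}
Since $X'$ is terminal,
\begin{equation}\label{eqNF}
K_U+\frac1n\CM_U\sim_\MQ\Big(\frac1n-\frac1{n'}\Big)\CM_U+\frac1{n'}\psi'^*A'+R',
\end{equation}
where $R'$ is a combination of all the $\psi'$-exceptional divisors with positive coefficients. Pushing forward to $X'$ and restricting to a general fibre of $\pi'$ gives $\frac1n\gem\frac1{n'}$.

Let $C$ be a general member of a very ample system on $F$. The map $\psi$ is an isomorphism near $C$, so we regard $C$ as a curve on $U$. The left side of \eqref{eqNF} has degree $lF\cdot C=0$ on $C$, and each term on the right has non-negative degree. Hence $\psi'^*A'\cdot C=0$, and $C$ is disjoint from every $\psi'$-exceptional divisor.

The second fact shows that the non-zero effective divisor $\psi'_*\psi^*F$ has degree zero on the curve $\psi'(C)$. So $X'$ has Picard rank at least $2$, and $S'$ is not a point. The first fact shows that $\pi'\circ\chi$ contracts the curves $C$, and hence $F$. Thus $\chi$ covers a dominant map $\MP^1\to S'$, which is birational because $\pi'$ has connected fibres.

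Finally, every horizontal divisor on $X$ meets $C$, so $\chi$ does not contract it. The induced map $X_\eta\dashrightarrow X'_\eta$ of smooth projective surfaces therefore contracts no curve, and its inverse is a morphism. This morphism is an isomorphism because $X'_\eta$ has Picard rank one.
\end{proof}

We arrange the hypothesis of Proposition~\ref{PropNF} in three steps.

\subsection{Step 1: horizontal curves}
This is the classical untwisting by Bertini involutions; compare \cite[\S3]{Pukh}.

\begin{Prop}\label{PropHor}
After composing $\chi$ with a birational self-map of $X$ over $\MP^1$, we have $\mult_B\CM\lem n$ for every horizontal curve $B$.
\end{Prop}

\begin{proof}
Choose the composition for which $n$ is least. Suppose that $\CM$ has multiplicity $m>n$ at a closed point $P\in X_\eta$. From $2n^2\gem m^2\deg P$ we get $\deg P=1$. Let $W\to X_\eta$ be the blow up of $P$, with exceptional curve $e$. Then $K_W^2=1$ and
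\[
-nK_W\sim_\MQ\CM_W+(m-n)e,
\]
where $\CM_W$ is mobile. So $-K_W$ is positive on every curve other than $e$ that meets $e$. It is also positive on $e$ and on the curves disjoint from $e$. Hence $W$ is a del Pezzo surface of degree $1$. Its Bertini involution fixes $K_W$ and sends $e$ to $-2K_W-e$, so it sends $\CM_W$ to the class $-(3n-2m)K_W+(m-n)e$. Composing with this involution replaces $n$ by $3n-2m<n$, a contradiction.
\end{proof}

\subsection{Step 2: singular points}
Now let $X$ be as in the Main Theorem. For $t\in\Sigma$ let $E_t$ be the exceptional divisor of the blow up of $Q_t$, and put $\varepsilon_t=a(E_t,X,\frac1n\CM)$. The following statement is essentially contained in \cite[\S4]{AK}. We prove it in Section~\ref{SecSquare}.

\begin{Prop}\label{PropModel}
Each $X_I$ is a del Pezzo fibration, isomorphic to $X$ Zariski locally over $\MP^1$. For $I=\{t\in\Sigma:\varepsilon_t<0\}$, all the numbers $\varepsilon_t$ computed on $X_I$ are non-negative.
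\end{Prop}

\subsection{Step 3: vertical centres}
Replace $X$ by this model, and $\CM$ and $l$ by their counterparts on it. The generic fibre, and hence $n$, is unchanged. Write the self-intersection of $\CM$ as $Z=Z^h+\sum_tZ^v_t$, where $Z^h$ is horizontal and $\Supp Z^v_t\subset F_t$. Then $F\cdot Z^h=2n^2$. Put
\[
\gamma_t=\frac{-K_X\cdot Z^v_t}{4n^2}\gem0.
\]

\begin{Lemma}[{cf.\ \cite{Pukh}}]\label{LemK2}
If $X$ satisfies the $K^2$-condition, then $\sum\gamma_t\lem l$.
\end{Lemma}

\begin{proof}
Let $\xi$ be the class of a line in $F$. We have $Z\equiv n^2K_X^2+4n^2l\,\xi$ and $Z^v_t\equiv4n^2\gamma_t\,\xi$, so
\[
n^2K_X^2\equiv Z^h+4n^2\Big(\sum\gamma_t-l\Big)\xi.
\]
The effective classes $Z^h$ and $\xi$ form a basis of $N_1(X)$. If $\sum\gamma_t>l$, then $K_X^2$ lies in the interior of $\NE(X)$.
\end{proof}

The core of the proof is the next statement, which we establish in Sections~\ref{SecHalf} and~\ref{SecVert}.

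\begin{Prop}\label{PropVert}
Let $t\in\MP^1$, and if $t\in\Sigma$ assume that $\varepsilon_t\gem0$. Then $(X,\frac1n\CM-\gamma_tF_t)$ is canonical at every valuation whose centre is a point or a curve in $F_t$.
\end{Prop}

\section{Square maps and the singular points}\label{SecSquare}

\subsection{Blowing up a singular point}\label{SubY}
Fix $t\in\Sigma$, and work over an affine neighbourhood $\Omega$ of $t$ that contains no other point of $\Sigma$. Put $T=\Omega\times\MP^2_{x,y,z}$ and $\Pi=\{t\}\times\MP^2$. The blow up of the vertex of $\MP(1,1,1,2)$ is a $\MP^1$-bundle over $\MP^2$ with fibre coordinates $w_0,w_1$, and the blow down is
\[
(x,y,z;w_0,w_1)\longmapsto\big(w_0^{1/2}x:w_0^{1/2}y:w_0^{1/2}z:w_1\big).
\]
So the blow up $\sigma\colon Y\to X$ of $Q_t$ is the hypersurface
\begin{equation}\label{eqY}
fw_1^2+qw_0w_1+rw_0^2=0
\end{equation}
in a $\MP^1$-bundle over $T$. The projection $\rho\colon Y\to T$ has degree $2$. Its fibres are finite except over the points where $f=q=r=0$. Over such a point the fibre is the whole $\MP^1$. We call these curves, and their images in $X$, \emph{half-lines}.

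The exceptional divisor $E=E_t$ is cut out on $Y$ by $w_0$. Since $f$ has a simple zero, $\rho$ maps $E$ isomorphically onto $\Pi$. In particular $Y$ is smooth along $E$, and hence everywhere. Also $E\cdot L=1$ for every half-line $L$.

Let $H=\rho^*\CO(1)$. Over $\Omega$ we have $-K_X\sim\{x=0\}$, so
\begin{equation}\label{eqPull}
\sigma^*(-K_X)\sim_\MQ H+\tfrac12E.
\end{equation}
It follows that $\CO_E(E)\cong\CO(-2)$, and adjunction gives $K_Y=\sigma^*K_X+\frac12E\sim_\MQ-H$. As $K_X+\frac1n\CM\sim_\MQ0$ over $\Omega$, the proper transform of $\CM$ is $\CM_Y\sim_\MQ n(H+\varepsilon_tE)$. Therefore
\begin{equation}\label{eqEps}
\CM_Y\cdot L=n\varepsilon_t,\qquad\deg\CM_Y|_E=n(1-2\varepsilon_t).
\end{equation}

\subsection{The models $X_I$}
Let $\tau\colon w\mapsto-w-q/f$ be the Geiser involution of $X_\eta$. It generates the Galois group of $\MC(X)$ over $\MC(T)$.

\begin{proof}[Proof of Proposition~\ref{PropModel}]
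Over $\MP^1\setminus I$, put $w'=f_Iw$ in \eqref{eqXI} and eliminate $s$. The result is \eqref{eqX}. Over $\MP^1\setminus J$, put $s=-f_J\bar w$ and eliminate $w'$. The result is \eqref{eqX} in the variable $\bar w$. On the overlap $\bar w=-w-q/f$. Thus $X_I$ consists of two open pieces of $X$ glued by $\tau$. So it is terminal and $\MQ$-factorial, and $-K_{X_I}$ is relatively ample. Like $X$, it has irreducible fibres and a generic fibre of Picard rank one. Hence it is a del Pezzo fibration.

Let $I=\{t:\varepsilon_t<0\}$. Nothing changes over $\MP^1\setminus I$, so fix $t\in I$. By \eqref{eqEps} every half-line over $t$ is a base curve of $\CM_Y$. There are thus only finitely many of them, and $\rho$ contracts no divisor. So the valuations $E_t$ and $F_t$ both extend the valuation $\Pi$ to the quadratic extension $\MC(X)$ of $\MC(T)$. It follows that $\tau$ exchanges them, and that both have multiplicity one in the fibre over $t$. Consequently, on $X_I$ the valuation $E_t$ is the fibre, and $F_t$ is the exceptional divisor over the singular point. Let $\varepsilon'_t$ be the discrepancy of $F_t$ for the pair on $X_I$.

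On a common resolution, let $R$ and $R_I$ be the discrepancy divisors of $(X,\frac1n\CM)$ and of the corresponding pair on $X_I$. The difference $R-R_I$ is vertical and $\MQ$-linearly equivalent to a multiple of a fibre, so it is a combination of whole fibres. Its coefficients at $E_t$ and $F_t$ are $\varepsilon_t$ and $-\varepsilon'_t$. These must agree, so $\varepsilon'_t=-\varepsilon_t>0$.
\end{proof}

\section{Multiplicities along a half-line}\label{SecHalf}

In this section we keep only the shape of equation \eqref{eqY}. Let $T$ be any smooth threefold, and let $Y\subset T\times\MP^1$ be a smooth irreducible hypersurface of degree $2$ in the coordinates of $\MP^1$. Let $\rho\colon Y\to T$ be the projection. We again call its one-dimensional fibres half-lines. The ideal of a half-line $\rho^{-1}(p)$ is $\mathfrak m_p\CO_Y$.

The map $\rho_*$ sends half-lines to zero. For any other irreducible curve $C\subset Y$, the number $\mult_p\rho_*C$ is the degree of the divisor that $\mathfrak m_p$ cuts out on the normalisation of $C$. This gives two bounds for an effective $1$-cycle $C$ on $Y$.
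\begin{enumerate}[(a)]
\item If $B\subset Y$ is a point or an irreducible curve contained in no half-line, then $\mult_BC\lem\mult_{\rho(B)}\rho_*C$.
\item If an effective divisor $R$ with complete support contains the half-line $\rho^{-1}(p)$ and no component of $C$, then $\mult_p\rho_*C\lem R\cdot C$.
\end{enumerate}

\begin{Prop}\label{PropHalf}
Let $L=\rho^{-1}(p)$ be a half-line, and let $\CM$ be a mobile system on $Y$ with $\CM\cdot L\gem0$. Let $S_1,\dots,S_k$ be effective integral divisors on $T$, and let $c_1,\dots,c_k\gem0$ be rational. Suppose that the self-intersection of $\CM$ is a sum of effective cycles $Z_0+\dots+Z_k$ such that $\Supp Z_i\subset\rho^{-1}(S_i)$ for $i\gem1$ and
\[
\mult_p\rho_*Z_0\lem2n^2,\qquad\mult_p\rho_*Z_i\lem4n^2c_i\quad(i\gem1).
\]
Then $(Y,\frac1n\CM-\sum c_i\rho^*S_i)$ is canonical at every valuation $\nu$ whose centre is contained in $L$.
\end{Prop}

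\begin{proof}
Let $T^+\to T$ be the blow up of $p$, with exceptional plane $S_{k+1}$. Then $T^+\times\MP^1$ is the blow up of $T\times\MP^1$ along $L$. So the proper transform $Y^+\subset T^+\times\MP^1$ of $Y$ is the blow up $\beta\colon Y^+\to Y$ of $L$. It is again a smooth hypersurface of degree $2$, and we still write $\rho$ for its projection. The exceptional divisor of $\beta$ is $G=\rho^*S_{k+1}$, and so $G^3=2$.

Put $\mu=\mult_L\CM$ and $c=\sum c_i\mult_pS_i$. The log pullback of the pair is
\[
\Big(Y^+,\ \frac1n\CM^+-\sum_{i=1}^kc_i\rho^*S_i^+-c_{k+1}\rho^*S_{k+1}\Big),\qquad c_{k+1}=1-\frac\mu n+c.
\]
As in Lemma~\ref{LemCorti}, write $D_1^+\cdot D_2^+=Z_0^++\dots+Z_k^++Z_{k+1}$, where $Z_{k+1}$ is the part lying in $G$. Let $d$ be the degree of the plane cycle $\rho_*Z_{k+1}$. For $i\lem k$ the cycle $\rho_*Z_i^+$ is the proper transform of $\rho_*Z_i$. The projection formula gives $G\cdot Z_i^+=\mult_p\rho_*Z_i$ and $G\cdot Z_{k+1}=-d$. Therefore
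\[
\sum_{i=0}^k\mult_p\rho_*Z_i-d=G\cdot(\beta^*\CM-\mu G)^2=2\mu\,\CM\cdot L+2\mu^2\gem2\mu^2.
\]
The sum on the left is at most $2n^2+4n^2c$, because the terms with $i\gem1$ and $p\notin S_i$ vanish. Hence
\begin{equation}\label{eqKey}
0\lem d\lem2n^2+4n^2c-2\mu^2=4n^2c_{k+1}-2(n-\mu)^2\lem4n^2c_{k+1}.
\end{equation}

Let $B\subset G$ be the centre of $\nu$ on $Y^+$. If $B=G$ we are done, since $c_{k+1}\gem0$. Otherwise $b=\rho(B)$ is a point or a curve in the plane $S_{k+1}$, and
\[
\mult_b\rho_*Z_{k+1}\lem d\lem4n^2c_{k+1},\qquad
\mult_b\rho_*Z_i^+\lem\mult_p\rho_*Z_i\quad(0\lem i\lem k).
\]
Moreover $Z_0^+$ has no component in $G$. If $B$ is contained in no half-line, then by (a) the log pullback satisfies the hypotheses of Lemma~\ref{LemCorti} at $B$, so it is canonical at $\nu$.

If $B$ is contained in a half-line $L'$ of $Y^+$, then $G\cdot L'=0$ and $\beta$ maps $L'$ isomorphically onto $L$. So $\CM^+\cdot L'=\CM\cdot L\gem0$, and the log pullback satisfies the hypotheses of the proposition at $L'$. Since $a(\nu,Y^+,0)<a(\nu,Y,0)$, we conclude by induction.
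\end{proof}

\begin{Remark}
Under the generality condition of \cite{AK}, the functions $f,q,r$ are local coordinates at $p$. After division by the equation of $S_{k+1}$ they have no common zero on that plane. So $G$ contains no half-line, and the last paragraph of the proof is not needed.
\end{Remark}

\section{Exclusion of vertical centres}\label{SecVert}

\begin{proof}[Proof of Proposition~\ref{PropVert}]
Let $\nu$ be a valuation with centre $B\subsetneq F_t$. Shrink the base around $t$ so that $X$ is given by \eqref{eqX}, has no singular point outside $F_t$, and $Z=Z^h+Z^v_t$. For $t\in\Sigma$ we use the notation of Subsection~\ref{SubY}. For $t\notin\Sigma$ there is no singular point and no half-line, so only Case B occurs.

\medskip
\noindent\emph{Case A: $B$ contains $Q_t$.}
We may assume that $\nu\ne E$, because $\varepsilon_t\gem0$. The centre of $\nu$ on $Y$ meets $E$. By \eqref{eqEps}, a general member of $\CM_Y$ cuts out on the plane $E$ a divisor of degree at most $n$. So its multiplicity at every point of $E$ is at most $n$. By Lemma~\ref{LemMult}, the pair $(Y,\frac1n\CM_Y)$ is canonical at $\nu$. Hence so is the log pullback $(Y,\frac1n\CM_Y-\varepsilon_tE-\gamma_t\sigma^*F_t)$.

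\medskip
\noindent\emph{Case B: $B$ lies in the smooth locus, and is either a curve or a point on no half-line.}
We claim that
\[
\mult_BZ^v_t\lem-K_X\cdot Z^v_t=4n^2\gamma_t.
\]
If $B$ is a curve, this holds because $-K_X\cdot B$ is a positive integer. If $B$ is a point, the linear forms in $x,y,z$ vanishing at $B$ have only finitely many common zeros on $F_t$. A general one defines an anticanonical divisor through $B$ that contains no component of $Z^v_t$, and the claim follows.

For a curve we have $\mult_BZ^h=0$, and for a point $\mult_BZ^h\lem F_t\cdot Z^h=2n^2$. So Lemma~\ref{LemCorti} applies with $S_1=F_t$, $c_1=\gamma_t$, $Z_0=Z^h$ and $Z_1=Z^v_t$.

\medskip
\noindent\emph{Case C: $B\neq Q_t$ is a point on a half-line $L=\rho^{-1}(p)$.}
Write the self-intersection of $\CM_Y$ as $Z^h_Y+Z^v_Y$, where $Z^h_Y$ is the proper transform of $Z^h$ and $\sigma_*Z^v_Y=Z^v_t$. The cycle $Z^v_Y$ may have components in $E$. Put $\delta=E\cdot Z^h_Y\gem0$. We have $\delta+E\cdot Z^v_Y=(\CM_Y|_E)^2\gem0$. By \eqref{eqPull}, the cycle $\rho_*Z^v_Y$ in the plane $\Pi$ therefore satisfies
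\[
\mult_p\rho_*Z^v_Y\lem H\cdot Z^v_Y=4n^2\gamma_t-\tfrac12E\cdot Z^v_Y\lem4n^2\gamma_t+\tfrac12\delta.
\]
The divisor $\sigma^*F_t-E$ is effective and contains $L$, so (b) gives
\[
\mult_p\rho_*Z^h_Y\lem(\sigma^*F_t-E)\cdot Z^h_Y=2n^2-\delta.
\]
The second bound leaves room for the excess in the first. Choose a rational $\theta\in[0,1]$ such that $\theta\mult_p\rho_*Z^v_Y\lem4n^2\gamma_t$ and $(1-\theta)\mult_p\rho_*Z^v_Y\lem\frac12\delta$, and put
\[
Z_0=Z^h_Y+(1-\theta)Z^v_Y,\qquad Z_1=\theta Z^v_Y.
\]
Then $\mult_p\rho_*Z_0\lem2n^2$ and $\mult_p\rho_*Z_1\lem4n^2\gamma_t$. Also $\CM_Y\cdot L\gem0$ by \eqref{eqEps}. Proposition~\ref{PropHalf}, with $S_1=\Pi$ and $c_1=\gamma_t$, shows that $(Y,\frac1n\CM_Y-\gamma_t\sigma^*F_t)$ is canonical at $\nu$. Since $\sigma$ is an isomorphism near $B$, this is the assertion.
\end{proof}

\begin{proof}[End of the proof of the Main Theorem]
Let $\chi\colon X\dashrightarrow X'$ be a birational map to a Mori fibre space. Compose it with the self-map from Proposition~\ref{PropHor}. We show that the resulting map is square. This property, and the conclusion of Proposition~\ref{PropHor}, depend only on the generic fibre. So we may replace $X$ by the model $X_I$ of Proposition~\ref{PropModel}, which satisfies the $K^2$-condition by assumption.

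Take a resolution $\psi\colon U\to X$ of $\chi$, choose $D_1,D_2\in\CM$ general for all the $\psi$-exceptional divisors, and put $\Gamma=\sum\gamma_tF_t$. The pair $(X,\frac1n\CM-\Gamma)$ is canonical at each of these divisors. For a horizontal centre this follows from Proposition~\ref{PropHor} and Lemma~\ref{LemMult}, and for a vertical centre from Proposition~\ref{PropVert}. Hence
\[
K_U+\frac1n\CM_U\sim_\MQ\Big(l-\sum\gamma_t\Big)\psi^*F+\psi^{-1}_*\Gamma+R
\]
with $R$ effective. By Lemma~\ref{LemK2} the right side is effective, and by Proposition~\ref{PropNF} the map is square.
\end{proof}

\end{document}
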